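\documentclass[12pt]{amsart}
\usepackage{amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}

\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{example}{Example}
\newtheorem{problem}{Problem}

\theoremstyle{remark}
\newtheorem{rem}{Remark}

\begin{document}
\title{Non-reconstructible pedigrees of depth two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{pedigrees, reconstruction}
\subjclass[2020]{Primary: 05C60}

\begin{abstract}
A pedigree records the two parents of every individual other than the founders. Answering a question of Steel and Hein, Thatte showed that for each $n>2$ some pedigree with $n$ extant individuals is not determined by its proper sub-pedigrees. We give a short proof that compares two cycles of length $n$ with one cycle of length $2n$. The resulting pedigrees have depth $2$ and $5n$ vertices, in place of depth $n-2$ and exponentially many vertices. They also disprove two conjectures of Thatte.
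\end{abstract}
\maketitle

\section{Introduction}
\label{sec-intro}

We use the terminology of \cite{thatte}. A {\em pedigree} $\mathcal{T}(X_0)$ is a finite directed graph without isolated vertices, in which all out-degrees are $0$ or $2$, together with a set $X_0=\{x_1,\ldots,x_n\}$ of vertices of in-degree $0$. The members of $X_0$ are {\em extant}, and $n$ is the {\em order}. Arcs point from a {\em child} to its {\em parents}, and a vertex without parents is a {\em founder}. The {\em ancestors} of a vertex are the vertices reachable from it, itself included.

Suppose that the vertices are partitioned into generations $X_0,\ldots,X_d$, that $X_d$ is the set of founders, and that for $i<d$ each vertex in $X_i$ has both parents in $X_{i+1}$. We then speak of a {\em discrete generation pedigree} of {\em depth} $d$.

For $Y\subseteq X_0$, the {\em sub-pedigree} $\mathcal{T}(Y)$ is induced by the ancestors of the members of $Y$, and has extant set $Y$. An {\em isomorphism} between pedigrees with the same extant set is an isomorphism of directed graphs that fixes every extant vertex.

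\begin{defn}
Let $2\leq r<n$. Pedigrees $\mathcal{T}(X_0)$ and $\mathcal{U}(X_0)$ of order $n$ are {\em $r$-hypomorphic} if $\mathcal{T}(Y)\cong\mathcal{U}(Y)$ for all $r$-element sets $Y\subset X_0$. A pedigree is {\em $r$-reconstructible} if it is isomorphic to every pedigree that is $r$-hypomorphic to it.
\end{defn}

One would like to assemble the pedigree of a population from the pedigrees of small groups of its members. Steel and Hein \cite{sh2006} showed that pairs do not suffice, and asked whether groups of some larger fixed size do.

\begin{problem}
\label{prob-recon}
Does some fixed $r>2$ make every pedigree of order greater than $r$ an $r$-reconstructible pedigree?
\end{problem}

Thatte \cite{thatte} proved that the answer is no. For order $3$ he turned the edges of $K_3$ and $K_{1,3}$ into children of their end vertices. For order $n$ he took as founders the binary words of length $n$ of even weight in one pedigree, and those of odd weight in the other. He joined them to the extant vertices by $n$ binary trees of depth $n-2$, and most of his proof consists of arranging these trees and extending maps of the founders over them. Analogous negative results for phylogenetic networks were later obtained in \cite{hvmw2015,evj2018}.

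In Section~\ref{subsec-negative} we prove Thatte's theorem with one construction for all $n>2$, which needs neither the binary words nor the trees. The device of treating edges as children, and of obtaining isomorphisms of sub-pedigrees from maps that preserve edge labels, is taken from his proof. The two graphs that we use are also well known. They are the two double covers of a cycle, and are essentially what the construction of Cai, F\"urer and Immerman \cite{cfi1992} produces from a cycle. Our contribution is to observe that they settle Problem~\ref{prob-recon} when each extant vertex is made the child of {\em two} edges. We know of no earlier counter examples of bounded depth and arbitrary order. In Section~\ref{subsec-positive} we note that for $n>3$ the depth cannot be lowered further.

\section{Reconstruction of pedigrees}
\label{sec-recon}

\subsection{A negative result}
\label{subsec-negative}

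The first sentence of the following theorem is \cite[Theorem~1]{thatte}.

\begin{thm}
\label{thm-counter}
For each $n>2$ there exist pedigrees $\mathcal{T}(X_0)$ and $\mathcal{U}(X_0)$ of order $n$ that are $(n-1)$-hypomorphic but not isomorphic. Both can be taken to be discrete generation pedigrees of depth $2$ with $5n$ vertices.
\end{thm}

\begin{proof}
Let $G$ be the disjoint union of two cycles of length $n$, the edges of each being labelled $1,\ldots,n$ in cyclic order. Let $H$ be a cycle of length $2n$ whose edges are labelled $1,\ldots,n,1,\ldots,n$ in cyclic order. Define $\mathcal{T}(X_0)$ on the generations $X_0$, $X_1=E(G)$ and $X_2=V(G)$ by two rules:
\begin{enumerate}
\item the parents of $x_i$ are the two edges labelled $i$;
\item the parents of an edge are its two end vertices.
\end{enumerate}
Define $\mathcal{U}(X_0)$ from $H$ by the same rules. Each is a discrete generation pedigree with $n+2n+2n$ vertices.

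\smallskip
\noindent{\bf The pedigrees are not isomorphic.}
Delete $X_0$ and ignore the directions of the arcs. What remains is $G$, respectively $H$, with every edge subdivided once. The first graph is disconnected and the second is connected.

\smallskip
\noindent{\bf The pedigrees are $(n-1)$-hypomorphic.}
Fix $j$. In either pedigree, the sub-pedigree on $X_0\setminus\{x_j\}$ is obtained by deleting $x_j$ and the two edges labelled $j$. No founder is lost, since each lies on an edge with another label. Now deleting the two edges labelled $j$ from $G$ or from $H$ leaves the same labelled graph: two disjoint paths, each with the labels
\[
j+1,\ldots,n,1,\ldots,j-1
\]
in this order. Applied to this labelled graph, rules (1) and (2) give both sub-pedigrees, which are therefore isomorphic.
\end{proof}

\begin{example}
The construction may be written out as follows. In both pedigrees $x_i$ has parents $p_i,q_i$. For $i<n$, the parents of $p_i$ are $a_i,a_{i+1}$, and those of $q_i$ are $b_i,b_{i+1}$. The remaining parents are
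\[
\begin{array}{c|cc}
 & p_n & q_n\\ \hline
\mathcal{T}(X_0) & a_n,\ a_1 & b_n,\ b_1\\
\mathcal{U}(X_0) & a_n,\ b_1 & b_n,\ a_1
\end{array}
\]
An isomorphism between the sub-pedigrees on $X_0\setminus\{x_j\}$ exchanges $a_i$ with $b_i$ and $p_i$ with $q_i$ for all $i>j$, and fixes the other vertices.
\end{example}

\begin{rem}
\label{rem-gender}
A {\em valid gender labelling} marks the vertices male or female so that the two parents of any vertex differ. As in \cite{thatte}, isomorphisms need not respect these marks. A pedigree built by rules (1) and (2) from a bipartite graph has such a labelling: colour the founders properly, and give opposite genders to the two edges with each label. This applies to $G$ and $H$ when $n$ is even.

Paths give bipartite examples for every $n>2$. Write $[s,t]$ for a path with edges labelled $s,\ldots,t$ in order, taken to be empty if $s>t$. Apply the two rules to the disjoint unions
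\begin{align*}
G'&=[1,n]\sqcup[2,n-1]\sqcup[1,1]\sqcup[n,n],\\
H'&=[1,n-1]\sqcup[2,n]\sqcup[1,1]\sqcup[n,n],
\end{align*}
in each of which every label occurs twice. Only $G'$ has a component with $n$ edges, so the pedigrees are not isomorphic. Omitting $x_j$ deletes the edges labelled $j$ and the vertices that become isolated. In both graphs, this turns the first two paths into
\[
[1,j-1]\sqcup[2,j-1]\sqcup[j+1,n-1]\sqcup[j+1,n],
\]
and the last two paths are common to $G'$ and $H'$. So the pedigrees are $(n-1)$-hypomorphic.
\end{rem}

Thatte conjectured that a pedigree of order $n$ that is not $(n-1)$-reconstructible has depth at least $n-2$, with at least $2^{n-1}$ ancestors at that depth \cite[Conjecture~1]{thatte}. By Theorem~\ref{thm-counter}, this fails for every $n\geq5$. He also conjectured that discrete generation pedigrees with $n$ vertices in every generation are $r$-reconstructible for $r>\log n$ \cite[Conjecture~2]{thatte}. This fails as well.

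\begin{cor}
For each even $n\geq6$ there is a discrete generation pedigree with $n$ vertices in every generation that is not $r$-reconstructible for any $r$ with $2\leq r<n/2$.
\end{cor}

\begin{proof}
Take the two pedigrees of order $n/2$ constructed in Theorem~\ref{thm-counter}. In each, add for every $i$ an extant vertex $x_i'$ with the same parents as $x_i$. All three generations now have $n$ vertices, and deleting the extant vertices still leaves one pedigree connected and the other disconnected.

A set $Y$ of fewer than $n/2$ extant vertices avoids both $x_j$ and $x_j'$ for some $j$. Take the isomorphism between the original sub-pedigrees that omit $x_j$, and extend it by fixing each $x_i'$ with $i\neq j$. Its restriction to the ancestors of $Y$ is an isomorphism between the sub-pedigrees on $Y$.
\end{proof}

\subsection{A positive result}
\label{subsec-positive}

For $n>3$, the depth in Theorem~\ref{thm-counter} is the least possible. This follows from the parity argument of \cite[Remark~2]{thatte}, which we include for completeness.

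\begin{prop}
Let $\mathcal{T}(X_0)$ and $\mathcal{U}(X_0)$ be discrete generation pedigrees of depth $1$ and order $n>3$. If they are $(n-1)$-hypomorphic, then they are isomorphic.
\end{prop}

\begin{proof}
For non-empty $S\subseteq X_0$, let $\delta(S)$ be the number of founders of $\mathcal{T}(X_0)$ whose set of children is exactly $S$, minus the corresponding number for $\mathcal{U}(X_0)$. If $x\in X_0\setminus S$, then comparing the sub-pedigrees on $X_0\setminus\{x\}$ gives $\delta(S)+\delta(S\cup\{x\})=0$. Hence
\[
\delta(S)=(-1)^{n-|S|}\,\delta(X_0).
\]
If $\delta(X_0)\neq0$, then $\delta$ is positive on half of the $2^{n-1}$ sets containing $x_1$. Thus $x_1$ has at least $2^{n-2}>2$ parents in $\mathcal{T}(X_0)$, which is impossible. So $\delta$ vanishes, and matching founders with equal sets of children gives an isomorphism.
\end{proof}

\end{document}
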